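\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\kk}{\mathbf k}\newcommand{\bL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\fX}{\mathfrak X}
\newcommand{\Mot}{\mathrm{Mot}}\newcommand{\Motv}{\mathrm{Mot}_{\mathrm{var}}}
\newcommand{\cMot}{\overline{\mathrm{Mot}}}
\newcommand{\Nil}{\mathcal Pair^{\mathrm{nilp},-}}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
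\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Pow}{Pow}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[Motivic classes without completion or localization]
{Motivic classes of parabolic Higgs bundles and parabolic connections
without completion or localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic Higgs bundles; parabolic connections; Grothendieck ring of
varieties; Donaldson--Thomas invariants; wall-crossing}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective curve with marked rational points over any field.
We prove that the class of a generic moduli space of parabolic Higgs bundles, or of
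parabolic connections, is given by the Hausel--Letellier--Rodriguez-Villegas
polynomial in the Grothendieck ring of varieties itself. In characteristic zero we
calculate the classes of the moduli stacks, for all eigenvalues and weights, in the
uncompleted Grothendieck ring of stacks. We also show that in characteristic zero the
motivic Donaldson--Thomas invariants of every curve of genus at least two depend on
the degree.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Overview}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over a
field $\kk$, and let $D\subset X(\kk)$ be finite and non-empty. One can look for the
classes of the moduli attached to $(X,D)$ in any of the rings
\begin{equation}\label{eq:rings}
 \Motv(\kk)\to\Mot(\kk)\to\cMot(\kk)\to\cMot{}^{\lambda}(\kk).
\end{equation}
The first is the Grothendieck ring of varieties. The second is the Grothendieck ring
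of stacks, obtained by inverting $\bL=[\A^1]$ and all $\bL^i-1$ (see~\cite{Ek}). The
third is its dimensional completion, and the last is the universal quotient of the
completion that is a special $\lambda$-ring.

Fedorov, A.~Soibelman and Y.~Soibelman~\cite{FSS2} calculated the classes of the
stacks of semistable parabolic Higgs bundles and connections in characteristic zero.
For $g>0$ their answer lies in $\cMot(\kk)$ and involves Schiffmann's iterated
residues. In~\cite{FSS3} they obtained a simpler answer, in terms of the generating
function of Hausel, Letellier and Rodriguez-Villegas (HLV), at the price of passing to
$\cMot{}^\lambda(\kk)$. Li~\cite{Li} extended both answers to arbitrary characteristic
for Higgs bundles without marked points.

In this paper we move the formulas to the left in~\eqref{eq:rings} as far as the
classes are defined: to $\Motv(\kk)$ for generic moduli spaces, and to $\Mot(\kk)$ for
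all the stacks of~\cite{FSS2}. Both answers are in terms of the HLV function. For
stacks the formula of~\cite{FSS3} has to be modified, and we prove that this cannot be
avoided.

\subsection{Moduli stacks}\label{sect:stacks}
We use the notation of~\cite{FSS2}. A \emph{parabolic bundle} is a vector bundle $E$
with flags $E_x=E_{x,0}\supset E_{x,1}\supset\cdots$, eventually zero, at the points
$x\in D$. Its \emph{class} $\gamma=(r,r_{\bullet,\bullet},d)$ consists of the rank,
the numbers $r_{x,j}=\dim E_{x,j-1}/E_{x,j}$, and the degree. The classes form a
monoid $\Gamma_+$. For a scalar $\kappa$ and a sequence of scalars
$\sigma=(\sigma_{x,j})$ put
\[
 \deg_{\kappa,\sigma}\gamma=\kappa d+\sum_{x,j}\sigma_{x,j}r_{x,j},\qquad
 \chi(\gamma)=(g-1)r^2+\sum_{x}\sum_{j<j'}r_{x,j}r_{x,j'}.
\]

Let $\epsilon$ and $\zeta_{x,j}$ be elements of $\kk$. An \emph{$\epsilon$-connection
with eigenvalues $\zeta$} is an additive map $\nabla\colon E\to E\otimes\Omega_X(D)$
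such that $\nabla(fe)=f\nabla e+\epsilon\,e\otimes df$ and
$(\mathrm{res}_x\nabla-\zeta_{x,j})E_{x,j-1}\subset E_{x,j}$. We take $\epsilon=0$
(Higgs bundles) or $\epsilon=1$ (connections). Given real $\kappa$ and $\sigma$,
semistability is defined by the slope $\deg_{\kappa,\sigma}/\rk$ of $\nabla$-invariant
subbundles with the induced flags. We assume that
$\sigma_{x,1}\le\sigma_{x,2}\le\cdots$ and that we are in one of the cases
of~\cite{FSS2}:
\begin{enumerate}
\item[(S1)] $\kappa=1$ and $\sigma_{x,j}\le\sigma_{x,1}+1$ for all $x$ and $j$;
\item[(S2)] $\epsilon=1$, $\kappa=0$, $\sigma=0$ (no stability condition);
\item[(S3)] $\epsilon=1$, $\kappa\ge0$, and no $\zeta_{x,i}-\zeta_{x,j}$ is a non-zero
integer.
\end{enumerate}
In positive characteristic only (S1) is allowed. Let $\cM_\gamma$ be the stack of
semistable objects of class $\gamma$. It is empty unless
$\deg_{\epsilon,\zeta}\gamma=0$. For $\tau\in\R$ consider the monoid
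\[
 \Delta_\tau=\{\gamma\in\Gamma_+:\ \deg_{\epsilon,\zeta}\gamma=0,\
 \deg_{\kappa,\sigma}\gamma=\tau\rk\gamma\}.
\]
We call $\gamma\in\Delta_\tau$ \emph{generic} if it is primitive and is not a sum of
two non-zero elements of $\Delta_\tau$. In case (S1) the stack $\cM_\gamma$ is then a
$\Gm$-gerbe over a smooth moduli space $M_\gamma$ of dimension $2\chi(\gamma)+2$.

\subsection{Motivic Donaldson--Thomas invariants}\label{sect:DT}
Let $q,u_1,\dots,u_g$ be variables and put
$P(z)=\prod_i(1-u_iz)(1-qu_i^{-1}z)$. Let $R$ be the ring generated by $q$ and the
coefficients of $P$, and let $R'$ be obtained from $R$ by inverting $q$ and all
$q^i-1$. There is a ring homomorphism (Lemma~\ref{lm:ev})
\[
 \ev_X\colon R\to\Motv(\kk),\qquad q\mapsto\bL,\qquad
 \frac{P(z)}{(1-z)(1-qz)}\mapsto\sum_{n\ge0}[X^{(n)}]z^n,
\]
where $X^{(n)}$ is the symmetric power. It extends to $R'\to\Mot(\kk)$.

Two plethystic exponents will appear. For series with coefficients in
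$\Q(q)[u_\bullet^{\pm1}]$ we use the usual one, whose Adams operations raise all the
variables to powers. For series with coefficients in $\Mot(\kk)$ we use the one
defined by symmetric powers~\cite[Section~3.4]{FSS2}. In both cases $\Log$ is the
inverse of $\Exp$, and $\Pow(f,c)=\Exp(c\Log f)$.

The HLV generating function~\cite{HLV,Me} is
\[
 \Omega=\sum_\lambda w^{|\lambda|}\prod_{\square\in\lambda}
 \frac{\prod_{i=1}^g(q^{a}-u_i^{-1}z^{l+1})(q^{a+1}-u_iz^{l})}
 {(q^{a}-z^{l+1})(q^{a+1}-z^{l})}\prod_{x\in D}\tilde H_\lambda(w_{x,\bullet};q,z).
\]
Here $\lambda$ runs over partitions, $a$ and $l$ are the arm and the leg of $\square$,
and $\tilde H_\lambda$ is the modified Macdonald polynomial. The coefficient of
$(q-1)(1-z)\Log\Omega$ at $w^r\prod w_{x,j}^{r_{x,j}}$ is a Laurent
polynomial~\cite{MeInt}. Let $A_\gamma$ be its value at $z=1$. It does not depend on
$d$, and we will see that it lies in $R$. For example, $A_\gamma=P(1)$ in rank one.

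In characteristic zero, define the \emph{Donaldson--Thomas invariants}
$B_\gamma\in\Mot(\kk)$ by requiring that for each primitive $\gamma_0\in\Gamma_+$
\begin{equation}\label{eq:B}
 \sum_{j\ge1}B_{j\gamma_0}T^j=\bL\cdot\Log\Bigl(\ev_X\Exp
 \sum_{j\ge1}\frac{A_{j\gamma_0}}{q-1}T^j\Bigr).
\end{equation}
For $d\ll0$ they lift the invariants $\overline B_\gamma$ of~\cite{FSS2}; see
Section~\ref{sect:proofstack}.

\subsection{Explicit formulas}
Our main results are the following two theorems.

\begin{Theorem}\label{th:space}
Let $\kk$ be any field. Assume {\rm(S1)} and let $\gamma$ be generic. Then we have in
$\Motv(\kk)$
\[
 [M_\gamma]=\bL^{\chi(\gamma)+1}\ev_X(A_\gamma).
\]
If $\chi(\gamma)+1<0$, this means that $M_\gamma$ is empty and $A_\gamma=0$.
\end{Theorem}

\begin{Theorem}\label{th:stack}
Let $\kk$ have characteristic zero. In each of the cases {\rm(S1)--(S3)} and for every
$\tau\in\R$ we have in the completed monoid ring $\Mot(\kk)[[\Delta_\tau]]$
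\[
 \sum_{\gamma\in\Delta_\tau}\bL^{-\chi(\gamma)}[\cM_\gamma]e_\gamma
 =\Exp\Bigl(\sum_{0\ne\gamma\in\Delta_\tau}B_\gamma e_\gamma\Bigr)
 =\Pow\Bigl(\ev_X\Exp\sum_{0\ne\gamma\in\Delta_\tau}\frac{A_\gamma}{q-1}e_\gamma,\
 \bL\Bigr).
\]
\end{Theorem}

Theorem~\ref{th:stack} removes the completion from~\cite[Theorems~7.5, 8.8
and~8.16]{FSS2}, where this is done only for $X=\mathbb P^1$. Theorem~\ref{th:space}
does not follow from it, since the passage to $\Mot(\kk)$ kills everything annihilated
by a product of $\bL$ and the $\bL^i-1$.

\subsection{Aftermath}
For primitive $\gamma$, formula~\eqref{eq:B} gives
\begin{equation}\label{eq:naive}
 B_\gamma=\frac{\bL}{\bL-1}\ev_X(A_\gamma).
\end{equation}
In $\cMot{}^\lambda(\kk)$ evaluation commutes with $\Exp$. There~\eqref{eq:naive}
holds for all $\gamma$, and we recover the regular case of the formula of~\cite{FSS3}.
This is false in $\Mot(\kk)$ and in $\cMot(\kk)$.

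\begin{Theorem}\label{th:degree}
Let $\kk$ have characteristic zero and let $g\ge2$. Let $\gamma=2\gamma_0$, where
$\rk\gamma_0=1$. Then the image of $B_\gamma$ in $\cMot(\kk)$ is not in the closure of
$\ev_X(R')$. The same is true for $[\cM_\gamma]$ if $\deg_{\epsilon,\zeta}\gamma=0$.
In particular, \eqref{eq:naive} fails for $\gamma$, and $B_\gamma$ changes when $d$ is
replaced by $d+1$.
\end{Theorem}

This confirms the expectation of~\cite[Section~1.5]{FSS2} that the subring generated
by $\bL$, the $X^{(n)}$ and the inverses of the $\bL^i-1$ is not closed under symmetric
powers. Together with the two theorems above, it also shows how much of Mellit's
simplification survives in the motivic setting, a question discussed
in~\cite[Section~1.7]{FSS2}. We do not treat non-generic stacks in positive
characteristic, or non-rational marked points.

\subsection{Other relations with previous work}
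We prove that the classes in question are given by polynomials that do not depend on
the curve or on the field. We then identify the polynomials by counting points. For
this step we rely on Mellit~\cite{Me} and Schiffmann~\cite{Sch}. Without marked points,
the formula of Theorem~\ref{th:space} was conjectured on the level of motives by
Mozgovoy~\cite{Mo}.

The reduction to chains, the vanishing of $\Ext^2$, and the idea of sending the
stability parameter to infinity come from Garc\'ia-Prada, Heinloth and
Schmitt~\cite{GHS,GH}, who work in $\cMot(\kk)$. Wall-crossing for objects with a
section goes back to Thaddeus~\cite{Th}; see~\cite{MR} for higher rank. Our framed
spaces are analogues of the smooth models of Engel and Reineke~\cite{ER}. The new point
is that the whole recursion can be run with varieties and without division. This rests
on Proposition~\ref{pr:indep}. Connections are compared with Higgs bundles through the
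Hodge family, as in~\cite{Si,HPL,AO}. The idea of using integral cohomology to
distinguish motivic classes is found in~\cite{Ek}, and Larsen and Lunts~\cite{LL} apply
cohomology with finite coefficients to symmetric powers.

\subsection{Organization of the article}
Sections~\ref{sect:prelim} and~\ref{sect:chains} contain preliminaries on motivic
classes and on chains of parabolic bundles. In Section~\ref{sect:pairs} we prove
Theorem~\ref{th:stack}, replacing the limit argument of~\cite{FSS1} by a finite
recursion. In Sections~\ref{sect:framed} and~\ref{sect:wall} we study framed chains in
$\Motv(\kk)$. Theorem~\ref{th:space} is proved in Section~\ref{sect:spaces} and
Theorem~\ref{th:degree} in Section~\ref{sect:degree}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Conventions}
By a \emph{constructible set} we mean a constructible subset of an Artin stack of
finite type with affine stabilizers. Morphisms only have to be defined on the reduced
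strata of a finite stratification. A constructible set is \emph{rigid} if its points
have trivial automorphism group schemes. Its strata are then algebraic spaces, so it is
a finite disjoint union of varieties and has a class in $\Motv(\kk)$. We will use the
following standard lemma throughout.

\begin{Lemma}\label{lm:fibers}
Let $Z_1$ and $Z_2$ be constructible sets over a constructible set $Z$. Suppose that
for every field $K\supset\kk$ their fibers over each $K$-point of $Z$ have equal classes
in $\Mot(K)$. Then $[Z_1]=[Z_2]$. If the three sets are rigid, the same holds with
$\Motv$ in place of $\Mot$.
\end{Lemma}
\begin{proof}
Stratifying $Z$ by quotients $T/\mathrm{GL}_n$ and pulling back to $T$, we may assume
that $Z$ is a variety. In the rigid case this step is not needed. An equality over a
generic point of $Z$ uses finitely many scissor relations, so it spreads over an open
subset. We conclude by Noetherian induction.
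\end{proof}

In particular, a morphism of rigid sets that is bijective on $K$-points for all $K$
preserves the class.

\subsection{Universal classes}
Let $J$ be the Jacobian of $X$.

\begin{Lemma}\label{lm:ev}
The homomorphism $\ev_X$ exists and sends $P(1)$ to $[J]$. The operations $\Exp$ and
$\Log$ preserve series with coefficients in $R'$.
\end{Lemma}
\begin{proof}
The first part is Kapranov's argument~\cite{Ka}. Write
$P(z)/((1-z)(1-qz))=\sum s_nz^n$. The ring $R$ is freely generated by $q,s_1,\dots,s_g$,
and we send these to $\bL,[X],\dots,[X^{(g)}]$. The equation $P(z)=q^gz^{2g}P(1/qz)$
gives
\[
 s_n-q^{n+1-g}s_{2g-2-n}=P(1)(1+q+\dots+q^{n-g}),\qquad n\ge g.
\]
Since $X$ has a rational point, the fibers of the Abel--Jacobi maps are projective
spaces. By Riemann--Roch and Lemma~\ref{lm:fibers}, the classes $[X^{(n)}]$ and $[J]$
satisfy the same relations. The case $n=g$ gives $\ev_XP(1)=[J]$, and the other cases
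give $\ev_Xs_n=[X^{(n)}]$ for all $n$.

The ring $R[q^{-1}]$ is the representation ring of $\mathrm{GSp}_{2g}$, so it is a
$\lambda$-ring. If $(q^i-1)y=c$, the identity $\Exp(q^iyT)=\Exp(yT)\Exp(cT)$ expresses
the coefficients of $\Exp(yT)$ through those of $\Exp(cT)$, with denominators
$q^{ij}-1$. The second part follows.
\end{proof}

We fix $g$ and the abstract set $D$, and we let the field and the marked curve vary. A
constant or a finite set is \emph{uniform} if it depends only on $g$, $D$ and the
numerical parameters under discussion.

\begin{Definition}
A class in $\Motv(\kk)$ (resp.\ $\Mot(\kk)$), defined for all marked curves over all
fields, is \emph{universal} if it equals $\ev_X(c)$ for a single $c\in R$ (resp.\
$c\in R'$).
\end{Definition}

\subsection{Counting points}
If $\kk$ is finite, counting points in $\ev_X(c)$ amounts to substituting $|\kk|$ for
$q$ and the Frobenius eigenvalues of $X$ for $u_i$, $q/u_i$. The resulting points
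$(q,u_\bullet)$ are Zariski dense in the torus~\cite[Appendix~B]{Sch}. This stays true
for curves with $|D|$ rational points, as we only discard finitely many values of $q$.
Thus \emph{the polynomial of a universal class is determined by point counts}.

A vector bundle on $X$ is \emph{nonpositive} if it has no subbundle of positive degree.
Let $\Nil_\gamma$ be the stack of parabolic bundles of class $\gamma$ with nonpositive
underlying bundle and with a nilpotent endomorphism. It is of finite type, and it is
empty for $d>0$. Put $\gamma(-m)=(r,r_{\bullet,\bullet},d-mr)$.

\begin{Theorem}[{Mellit~\cite[Section~7]{Me}}]\label{th:Mellit}\
\begin{enumerate}
\item[(i)] There are $n_\gamma\in\Q(q)[u_\bullet^{\pm1}]$ giving the weighted number of
points of $\Nil_\gamma$ for all marked curves over finite fields. For $\gamma\ne0$ and
$m\gg0$, the coefficient of $\Log\sum n_{\gamma'}e_{\gamma'}$ at $e_{\gamma(-m)}$ is
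$A_\gamma/(q-1)$.
\item[(ii)] Let $\epsilon=0$ and $\zeta=0$, and let $\gamma$ be generic. Over a finite
field, the number of points of $M_\gamma$ is given by $q^{\chi(\gamma)+1}A_\gamma$.
\end{enumerate}
\end{Theorem}

We only use (ii) for strictly increasing weights in $[0,1)$.

\section{Parabolic chains}\label{sect:chains}

\subsection{Definitions and notations}
Fix $N\ge1$ and let $\fX$ be the $N$-th root stack of $(X,D)$. We recall some standard
facts; see~\cite{BV} and~\cite[Section~6]{Me}. Vector bundles on $\fX$ are the parabolic
bundles with $E_{x,N}=0$. The category of coherent sheaves on $\fX$ is hereditary and
has Serre duality $\Ext^1(E,F)^\vee=\Hom(F,E\otimes\omega)$. A morphism
$E\to E\otimes\omega$ is a Higgs field with eigenvalues zero. The classes of sheaves
form a lattice $\Gamma_N$, with Euler form
\begin{equation}\label{eq:Euler}
 \langle\gamma,\gamma'\rangle=(1-g)rr'+rd'-r'd-\sum_x\sum_{j>j'}r_{x,j}r'_{x,j'}.
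\end{equation}
The degree on $\fX$ is $\deg\gamma=d+\sum_{x,j}\frac{j-1}Nr_{x,j}$. It is positive on
non-zero torsion sheaves. We call the line bundles $\cO(\sum_{x\in D}\frac{m_x}Nx)$,
$m_x\in\Z$, \emph{standard}. They realize all the classes of rank one.

Fix $n\ge0$. A \emph{chain} is a diagram
$E=(E_0\xrightarrow{\phi_0}E_1\to\dots\to E_n)$ of coherent sheaves on $\fX$. Chains
form an abelian category $\cC$ and have classes in $\Lambda=\Gamma_N^{n+1}$. We put
$\rk E=\sum\rk E_i$ and $\deg E=\sum\deg E_i$. For a sheaf $\cL$, let $\cL_{\ge i}$ be
the chain with terms $\cL$ in positions $i,\dots,n$, joined by identity maps, and zero
elsewhere. Then $\Ext^j(\cL_{\ge i},E)=\Ext^j(\cL,E_i)$. The resolution
\begin{equation}\label{eq:res}
 0\to\bigoplus_{i<n}(E_i)_{\ge i+1}\to\bigoplus_i(E_i)_{\ge i}\to E\to0
\end{equation}
shows that $\cC$ has homological dimension at most two, with Euler form
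$\langle E,F\rangle=\sum\langle E_i,F_i\rangle-\sum\langle E_i,F_{i+1}\rangle$.

\subsection{Stability conditions}
For $\alpha\in\R^{n+1}$ put $\mu_\alpha(E)=(\deg E+\sum\alpha_i\rk E_i)/\rk E$. The
$\mu_\alpha$-semistable chains of vector bundles of slope $\mu$, together with zero,
form an abelian category $\cA^\alpha_\mu$. We call $\alpha$ \emph{admissible} if
$\alpha_i-\alpha_{i+1}>\deg\omega$ for all $i$.

\begin{Definition}
A \emph{slope category} is a pair $(\cE,\nu)$ of one of the following types.
\begin{enumerate}
\item[(a)] $\cE=\cA^\alpha_\mu$ with $\alpha$ admissible, and
$\nu(E)=\sum\delta_i\rk E_i/\rk E$ for some $\delta\in\R^{n+1}$.
\item[(b)] $\cE=\cG$ consists of the chains of vector bundles that vanish outside a
given interval $[a,b]$ and whose maps $\phi_a,\dots,\phi_{b-1}$ are generically
isomorphisms. Here $\nu=\deg/\rk$.
\end{enumerate}
A \emph{heart} is the category $\cE_t$ of $\nu$-semistable objects of a given slope $t$
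in a slope category.
\end{Definition}

A subobject in $\cE$ is \emph{strict} if the quotient lies in $\cE$. In case (a) this
is automatic. In case (b) the strict subobjects correspond to subspaces of the generic
fiber. In both cases the usual Harder--Narasimhan (HN) theory applies. A heart is closed
under kernels, cokernels and extensions, and the length of an object is at most its
rank. Taking $\delta=0$, we see that $\cA^\alpha_\mu$ is a heart for admissible
$\alpha$.

As for vector bundles, HN filtrations commute with field extensions. Hence hearts are
preserved by extension of scalars, and also by restriction of scalars along finite
extensions. The duality $(E^\vee)_i=E_{n-i}^\vee$ takes hearts to hearts, and
$\Ext^j(E,F)=\Ext^j(F^\vee,E^\vee)$.

In case (b) put $\ell(E)=\deg E_b-\deg E_a$. This function is additive and nonnegative
on $\cG$. In case (a) put $\ell=0$.

\begin{Lemma}\label{lm:bounds}
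If $E\in\cA^\alpha_\mu$, with $\alpha$ arbitrary, then the HN slopes of every $E_i$ lie
in $[\mu-\max\alpha_j,\mu-\min\alpha_j]$. If $E\in\cG_t$, they lie in
$[t-\ell(E),t+\ell(E)]$.
\end{Lemma}
\begin{proof}
Let $F\subset E_i$ be the first HN step. In the first case, $F$ and its images form a
subchain whose non-zero terms have slope at least that of $F$. In the second case, $F$
is a term of a strict subobject, and the slopes of the terms of this subobject differ by
at most $\ell(E)$. This gives the upper bounds. The lower bounds follow by duality.
\end{proof}

Thus the objects of class $\beta$ in a heart form a constructible set, and the classes
of their subquotients lie in a uniform finite set. By Chevalley's theorem, the conditions
on subobjects that we impose below are constructible.

\begin{Lemma}\label{lm:Ext2}
Let $E$ and $F$ be chains of vector bundles. Then $\Ext^2(E,F)=0$ if all the maps of $E$
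are injective, or if $E$ and $F$ lie in the same slope category.
\end{Lemma}
\begin{proof}
We follow~\cite{GHS}. By~\eqref{eq:res} and Serre duality, $\Ext^2(E,F)^\vee$ consists
of the collections $\psi_i\colon F_{i+1}\to E_i\otimes\omega$ such that
$\psi_i\phi_i=\phi_{i-1}\psi_{i-1}$ for $0\le i\le n$, where $\psi_{-1}=\psi_n=0$. The
sheaves $I_i=\mathrm{Im}\,\psi_i\otimes\omega^{-1}$ form a subchain $I\subset E$ with
$I_n=0$. If the maps of $E$ are injective, then $I=0$. In case (b) we have $I_b=0$, and
again $I=0$.

In case (a), $F$ has a quotient $I'$ with $I'_0=0$ and $I'_{i+1}=I_i\otimes\omega$. If
$I\ne0$, admissibility gives $\mu\le\mu_\alpha(I')<\mu_\alpha(I)\le\mu$, a contradiction.
\end{proof}

\section{Parabolic pairs}\label{sect:pairs}

In this section we show that $[\Nil_\gamma]$ is universal and deduce
Theorem~\ref{th:stack}. All classes are taken in $\Mot(\kk)$.

\subsection{Injective chains}
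Call a chain of vector bundles \emph{injective} if all its maps are injective. For such
a chain $E$, let $\bar E$ be the vector bundle on $X$ underlying $E_n$. Its rank $\bar r$
and degree $\bar d$ are determined by the class of $E$. Saturated subbundles of $\bar E$
correspond bijectively to exact sequences $0\to E'\to E\to E''\to0$ of injective chains.
By Lemma~\ref{lm:Ext2}, the stack of extensions of a given $E''$ by a given $E'$ has
class $\bL^{-\langle E'',E'\rangle}$.

\begin{Proposition}\label{pr:inj}
The class $\mathsf I_\beta$ of the stack of injective chains of class $\beta$ with
nonpositive $\bar E$ is universal.
\end{Proposition}
\begin{proof}
Take $x\in D$ and put $\cN=\cO_X(2gx)$. If $\bar E$ is nonpositive, then
$\Ext^1(\bar E,\cN)=0$, and $\Hom(\bar E,\cN)$ has dimension
$h(\beta)=(g+1)\bar r-\bar d$.

Consider the stack of pairs $(E,v)$, where $E$ is an injective chain of class $\beta$
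and $v\colon\bar E\to\cN$ has nonpositive kernel. The HN slopes of $\bar E$ are then at
most $2g$. So this stack is of finite type, and the sums below run over uniform finite
sets. Let $\mathsf Q_\beta$ be the class of the locus where all HN slopes of $\bar E$ are
positive. Let $\mathsf T_\beta$ be the class of the locus $v\ne0$ if $\bar r=1$, and zero
if $\bar r>1$. Put $\mathsf Q_0=\mathsf T_0=1$. A pair counted by $\mathsf T_\beta$ is
determined by the divisors of $v$ and of the non-zero $\phi_i$. Hence $\mathsf T_\beta$
is zero or a product of classes $[X^{(j)}]$, and it is universal.

We cut $E$ in two ways: along $\Ker v$, and along the positive part $\bar E'$ of the HN
filtration of $\bar E$. Every semistable subsheaf of positive slope lies in $\bar E'$.
So $\Ker v$ is nonpositive if and only if $\Ker(v|_{\bar E'})$ is. The extensions of
$v|_{\bar E'}$ to $\bar E$ form a torsor under $\Hom(\bar E/\bar E',\cN)$. We obtain
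\[
 \sum_{\beta'+\beta''=\beta}\bL^{-\langle\beta'',\beta'\rangle}
 \mathsf I_{\beta'}\mathsf T_{\beta''}
 =\sum_{\beta'+\beta''=\beta}\bL^{h(\beta'')-\langle\beta'',\beta'\rangle}
 \mathsf Q_{\beta'}\mathsf I_{\beta''}.
\]
We show by induction on $\bar r$ that $\mathsf I_\beta$ and $\mathsf Q_\beta$ are both
universal. For $\beta\ne0$, the identity and the induction hypothesis show that
$\mathsf Q_\beta+(\bL^{h(\beta)}-1)\mathsf I_\beta$ is universal. If $\bar d>0$, then
$\mathsf I_\beta=0$. If $\bar d\le0$, then $\mathsf Q_\beta=0$ and $h(\beta)>0$. In
either case we are done.
\end{proof}

\subsection{Nilpotent endomorphisms}
The following reduction is due to Schiffmann~\cite{Sch}.

\begin{Proposition}\label{pr:nilp}
We have $n_\gamma\in R'$, and $[\Nil_\gamma]=\ev_X(n_\gamma)$ over every field.
\end{Proposition}
\begin{proof}
Choose $N$ with $\gamma\in\Gamma_N$. For a pair $(E,\Psi)$ of rank $r$ put
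$W_i=\Ker\Psi^i/\Ker\Psi^{i-1}$. Then $\Psi$ induces an injective chain
$W_r\to\dots\to W_1$. Nonpositivity passes to subsheaves and extensions, so it holds for
$E$ if and only if it holds for $W_1$.

We claim that the fibers of $(E,\Psi)\mapsto W_\bullet$ have class
$\bL^{-\sum\langle W_{i+1},W_i\rangle}$. Arguing by induction, fix the induced pair
$(E',\Psi')$ on $E/W_1$ and the embedding $\iota\colon W_2=\Ker\Psi'\to W_1$. Put
$I=\mathrm{Im}\,\Psi'$. To give $(E,\Psi)$ is to give an extension
$\xi\in\Ext^1(E',W_1)$ and a lift $E'\to E$ of $\Psi'$ that restricts to $\iota$. A lift
exists if and only if $\xi|_I$ is the pushout of $0\to W_2\to E'\to I\to0$ along $\iota$.
The lifts then form a torsor under $\Hom(I,W_1)$. The map
$\Ext^1(E',W_1)\to\Ext^1(I,W_1)$ is surjective, so the stack of these data has class
\[
 \bL^{\langle I,W_1\rangle-\langle E',W_1\rangle}=\bL^{-\langle W_2,W_1\rangle}.
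\]
This proves the claim.

The $W_i$ are nonpositive and their classes add up to $\gamma$, so these classes lie in
a uniform finite set. By Proposition~\ref{pr:inj}, $[\Nil_\gamma]$ is universal. Its
polynomial is $n_\gamma$ by Theorem~\ref{th:Mellit}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{th:stack}}\label{sect:proofstack}
Let $\kk$ have characteristic zero. Define $B'_\gamma\in\Mot(\kk)$ by
$\sum B'_\gamma e_\gamma=\bL\cdot\Log\sum[\Nil_\gamma]e_\gamma$. We need the following
result of~\cite{FSS2}.

\begin{Proposition}\label{pr:FSS}
Let $\gamma\in\Delta_\tau$. For $m\gg0$, the class
$\bL^{-\chi(\gamma)}[\cM_\gamma]\in\Mot(\kk)$ is the coefficient at $e_\gamma$ in
$\Exp\bigl(\sum_{0\ne\gamma'\in\Delta_\tau}B'_{\gamma'(-m)}e_{\gamma'}\bigr)$.
\end{Proposition}

This is what is proved in~\cite{FSS2} before the value of $[\Nil_\gamma]$ is inserted.
Namely, the proof of Corollary~4.21 there shows that the series of pairs with arbitrary
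endomorphisms is $\Exp\sum B'_\gamma e_\gamma$. For Higgs bundles one then applies
Propositions~5.4 and~5.6, formula~(6.1) and Corollary~7.4 of that paper. For connections
one applies Propositions~5.6, 8.3, 8.15 and Corollary~8.7. All of these hold in
$\Mot(\kk)$. The completion enters only through the value of $[\Nil_\gamma]$;
see~\cite[Remark~1.2]{FSS2}.

Write $\Log\sum n_\gamma e_\gamma=\sum b_\gamma e_\gamma$. By Lemma~\ref{lm:ev} we have
$b_\gamma\in R'$, and Proposition~\ref{pr:nilp} gives
\[
 \sum_\gamma[\Nil_\gamma]e_\gamma=\prod_{\gamma_0\text{ primitive}}
 \ev_X\Exp\sum_{j\ge1}b_{j\gamma_0}e_{j\gamma_0}.
\]
Apply $\bL\cdot\Log$. Each factor contributes only to its own ray. So $B'_{j\gamma_0}$
is given by~\eqref{eq:B} with $b_{i\gamma_0}$ in place of $A_{i\gamma_0}/(q-1)$, and only
the indices $i\le j$ matter. The map $\gamma\mapsto\gamma(-m)$ is additive and preserves
primitivity. Hence Theorem~\ref{th:Mellit}(i) gives $B'_{\gamma(-m)}=B_\gamma$ for
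$m\gg0$.

An element of $\Delta_\tau$ is determined by $r_{\bullet,\bullet}$, so each coefficient
in Proposition~\ref{pr:FSS} involves finitely many $\gamma'$. This gives the first
equality of the theorem. The second follows from~\eqref{eq:B}, because $\Delta_\tau$ is
a union of rays.\qed

\section{Framed chains}\label{sect:framed}

In this section and the next two, all classes are taken in $\Motv(\kk)$. We replace the
stack of objects of a heart $\cA$ by rigid sets of framed objects. Our goal is to show
that the classes of these sets are determined by those for a few simple framings.

\subsection{Framings}
For $G\in D^b(\cC)$ put $V_G(E)=\Hom(G,E)$.

\begin{Definition}
The complex $G$ is a \emph{$\beta$-framing} for $\cA$ if $\Hom(G_K,E[j])=0$ for all
$j\ne0$, all fields $K\supset\kk$, and all subquotients $E$ in $\cA(K)$ of objects of
class $\beta$. Its \emph{type} is the linear form $\langle G,-\rangle$ on $\Lambda$. We
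denote by $\cF_\beta(G)$ the set of pairs $(E,v)$, where $E\in\cA$ has class $\beta$ and
$v\in V_G(E)$ \emph{generates} $E$, that is, does not come from a proper subobject in
$\cA$.
\end{Definition}

The functor $V_G$ is exact on iterated extensions of these subquotients. Generation is
preserved by field extensions. Indeed, by the Nullstellensatz it is enough to consider a
finite extension $K'/K$. If a quotient $Q$ of $E_{K'}$ kills a generator $v$ of $E$, then
the morphism from $E$ to the restriction of scalars of $Q$ kills $v$. So it is zero, and
$Q=0$. Likewise an endomorphism of $E$ killing $v$ is zero. Thus $\cF_\beta(G)$ is a rigid
constructible set.

By Lemma~\ref{lm:bounds}, the chain $\cL_{\ge i}$ is a $\beta$-framing for every standard
line bundle $\cL$ whose degree is below a uniform bound. We call these framings
\emph{standard}.

\begin{Lemma}\label{lm:span}
For every $c\in\R$, the forms $\langle\cL_{\ge i},-\rangle$ with $\cL$ standard and
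$\deg\cL<c$ generate $\Hom(\Lambda,\Z)$.
\end{Lemma}
\begin{proof}
By~\eqref{eq:Euler}, the forms $\langle\cL,-\rangle$ on $\Gamma_N$ include all the forms
$d+mr-\sum_x\sum_{j<j_x}r_{x,j}$ with $m\gg0$ and $1\le j_x\le N$. Their differences give
$r$ and all the $r_{x,j}$. Then we get $d$ as well.
\end{proof}

\subsection{Independence of the framing}

\begin{Proposition}\label{pr:indep}
If $G$ and $G'$ are $\beta$-framings of the same type, then
$[\cF_\beta(G)]=[\cF_\beta(G')]$ in $\Motv(\kk)$.
\end{Proposition}

The idea is that the two functors become isomorphic once the composition factors are
fixed.

\begin{proof}
\emph{Step 1.} View $Y=\cF_\beta(G)\sqcup\cF_\beta(G')$ as a disjoint union of affine
varieties. Call two geometric points equivalent if their chains have the same composition
factors in $\cA$, with multiplicities. By Chevalley's theorem, this relation is a
constructible subset of $Y\times Y$.

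Every constructible equivalence relation defined over $\kk$ is given by the fibers of a
map to an affine space whose graph is constructible and defined over $\kk$. On the strata
of a stratification, such a map is a morphism followed by a negative power of Frobenius.
(This is elimination of imaginaries for algebraically closed
fields~\cite[Section~3.2]{Mar}.) Composing with a power of Frobenius if necessary, we get
a morphism $\rho\colon Y\to\A^l$ whose non-empty geometric fibers are the equivalence
classes.

Fix a $K$-point of $\A^l$ with non-empty fiber $Z\sqcup Z'$, where
$Z\subset\cF_\beta(G)_K$ and $Z'\subset\cF_\beta(G')_K$. By Lemma~\ref{lm:fibers} it
suffices to show that $Z$ and $Z'$ are piecewise isomorphic over $K$.

\emph{Step 2.} For a closed point $y$ of $Z\sqcup Z'$, let $\hat E_y\in\cA(K)$ be the
restriction of scalars of the chain $E_y$. Any two of the $E_y$ have the same composition
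factors over a finite extension of $K$. So the composition factors of all the $\hat E_y$
belong to a single finite set $\{S_1,\dots,S_m\}$.

The restriction of scalars of a simple object along a finite extension $K'/K$ is
semisimple, because its socle is non-zero and stable under $K'$. Hence $\hat E_y$ has Loewy
length at most $\rk\beta$. It also follows that each $S_i$ is a direct summand of the
restriction of scalars of a subquotient of some $E_y$. By adjunction, $\Hom(G_K,S_i[j])=0$
for $j\ne0$, and the same holds for $G'$.

Let $\cB\subset\cA(K)$ consist of the objects of Loewy length at most $\rk\beta$ with
composition factors among the $S_i$. This abelian category has finitely many simple
objects, bounded Loewy length, and finite-dimensional $\Hom$ and $\Ext^1$. By a theorem of
Gabriel~\cite[8.2]{Ga}, it is the category of finite modules over a finite-dimensional
$K$-algebra. The exact functors $V_G$ and $V_{G'}$ on $\cB$ are therefore represented by
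projective objects. A projective object $U$ is determined by the numbers
$\dim\Hom(U,S_i)$, and $\langle G,S_i\rangle=\langle G',S_i\rangle$. So a single object
$U$ represents both functors. Let $p\in V_G(U)$ and $p'\in V_{G'}(U)$ be the universal
elements.

\emph{Step 3.} For any point $y$ of $Z\sqcup Z'$, evaluation on $p$ and on $p'$ gives maps
\[
 V_G(E_y)\longleftarrow\Hom(U_{K(y)},E_y)\longrightarrow V_{G'}(E_y).
\]
They are algebraic in $y$ on suitable strata. At closed points they are isomorphisms by
adjunction. At such points they also match the generating vectors, since the same
statement applies to the subobjects of $E_y$. A constructible condition that holds at all
closed points holds everywhere. So these maps define mutually inverse morphisms between $Z$
and $Z'$, which change $v$ and keep $E$.
\end{proof}

\subsection{Extensions of framed chains}

\begin{Lemma}\label{lm:ext}
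Let $E'$ and $F$ be chains and let $v'\in V_G(E')$. Assume that $\Hom(G,F[j])=0$ for
$j\ne0$, that $\Hom(G,E'[-1])=0$ and $\Ext^2(E',F)=0$, and that no non-zero morphism
$E'\to F$ kills $v'$. Put $G_{v'}=\mathrm{Cone}(v')[-1]$. Then $\Hom(G_{v'},F[j])=0$ for
$j\ne0$. The space $\Hom(G_{v'},F)$ classifies extensions $0\to F\to E\to E'\to0$ together
with a lift $v\in V_G(E)$ of $v'$, compatibly with pushouts in $F$.
\end{Lemma}
\begin{proof}
The long exact sequence of the cone gives the vanishing and the exact sequence
\[
 0\to\Hom(E',F)\to V_G(F)\to\Hom(G_{v'},F)\to\Ext^1(E',F)\to0.
\]
Replace $F$ by an injective resolution. An element of $\Hom(G_{v'},F)$ is then represented
by a map $E'\to F[1]$ and a null-homotopy of its composition with $v'$. These define an
extension and a lift. For a fixed extension the lifts form a torsor under $V_G(F)$, and the
automorphisms of the extension act on it through $\Hom(E',F)$. So the exact sequence shows
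that the correspondence is bijective.
\end{proof}

\begin{Definition}
The pair $(\cA,\beta)$ is \emph{good} if $[\cF_\beta(\cL_{\ge i})]$ is universal for all
$i$ and all standard $\cL$ of sufficiently negative degree.
\end{Definition}

This property depends only on the objects of class $\beta$ and on their subobjects in
$\cA$.

\begin{Proposition}\label{pr:all}
Suppose that $(\cA,\beta')$ is good whenever $\rk\beta'\le\rk\beta$. Then for every
$f\in\Hom(\Lambda,\Z)$ there is $\Phi_\beta(f)\in R$ such that
$[\cF_\beta(G)]=\ev_X\Phi_\beta(f)$ for all marked curves over all fields and all
$\beta$-framings $G$ of type $f$.
\end{Proposition}
\begin{proof}
We use induction on $\rk\beta$, starting with $\Phi_0=1$. Let $G$ and $G'$ be
$\beta$-framings of types $f$ and $f'$. For $(E,v,v')\in\cF_\beta(G\oplus G')$, let
$E'\subset E$ be the subobject generated by $v'$. Then $v$ generates $E/E'$. Conversely, by
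Lemma~\ref{lm:ext}, the triples with given framed $E'$ and $E/E'$ form a vector space. This
gives
\[
 [\cF_\beta(G\oplus G')]=\sum_{\beta'+\beta''=\beta}
 \bL^{f(\beta')-\langle\beta'',\beta'\rangle}[\cF_{\beta'}(G')]\,[\cF_{\beta''}(G)].
\]
The sum runs over a uniform finite set. Terms with negative exponent correspond to empty
strata and are omitted.

In the terms with $\beta',\beta''\ne0$ we may replace the product of classes by
$\ev_X(\Phi_{\beta'}(f')\Phi_{\beta''}(f))$. Indeed, if both classes occur in
$\cA(\bar\kk)$, then taking direct sums shows that $G$ and $G'$ are framings for both. If
one class does not occur, then every complex is a framing for it, and the corresponding
factor vanishes. Consequently
\begin{equation}\label{eq:cocycle}
 [\cF_\beta(G\oplus G')]-[\cF_\beta(G)]-\bL^{f(\beta)}[\cF_\beta(G')]
\end{equation}
is the value of an element of $R$ that depends only on $f$ and $f'$. (We may assume
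$f(\beta)\ge0$, since otherwise $\cF_\beta(G)$ is empty.)

As $(\cA,\beta)$ is good, it follows that direct sums of sufficiently negative standard
framings give universal classes. By Lemma~\ref{lm:span} there are two such sums $G_1$ and
$G_2$, depending only on $f$, such that $G\oplus G_1$ and $G_2$ have the same type.
Proposition~\ref{pr:indep} gives $[\cF_\beta(G\oplus G_1)]=[\cF_\beta(G_2)]$. It remains to
apply~\eqref{eq:cocycle} with $G'=G_1$, where $[\cF_\beta(G)]$ has coefficient $-1$.
\end{proof}

\section{Wall-crossing without denominators}\label{sect:wall}

The main result of this section is the following.

\begin{Theorem}\label{th:good}
Every pair $(\cA,\beta)$, where $\cA$ is a heart, is good.
\end{Theorem}

We argue by induction on the rank. Fix $r>0$ and assume the theorem for all hearts and all
classes of rank less than $r$.

\subsection{Chains with a section}
Let $(\cE,\nu)$ be a slope category, let $\beta_0$ be a class of rank $r$, and put
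$t_0=\nu(\beta_0)$. Take $G=\cL_{\ge i}$ with $\cL$ standard. By Lemma~\ref{lm:bounds}, if
$\deg\cL$ is below a uniform bound, then $\Ext^1(G,F)=0$ for all $F\in\cE_t$ with $t\ge t_0$
and $\ell(F)\le\ell(\beta_0)$. In case (a) we can arrange this for all $F\in\cE$. We only
consider $t\ge t_0$, and classes $\beta$ with $\rk\beta\le r$ and
$\ell(\beta)\le\ell(\beta_0)$.

For $E\in\cE$ and $v\in V_G(E)=\Hom(\cL,E_i)$, let $\langle v\rangle$ be the smallest strict
subobject containing the image of $v$. Let $\nu_+$ be the largest HN slope of $E$, and let
$\nu_-$ be the smallest HN slope of $E/\langle v\rangle$. For the zero object these slopes are
$-\infty$ and $+\infty$ respectively. Define sets of pairs $(E,v)$ of class $\beta$ by
\[
 \cP^{t+}_\beta:\ \nu_+\le t<\nu_-,\qquad
 \cP^{t}_\beta:\ \nu_+<t<\nu_-,\qquad
 \cP^{t-}_\beta:\ \nu_+<t\le\nu_-,\qquad
 \cP^\infty_\beta:\ \langle v\rangle=E.
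\]
These sets are rigid. Indeed, an endomorphism killing $v$ factors through a morphism
$E/\langle v\rangle\to E$, which vanishes because $\nu_->\nu_+$.

They are also of finite type. In case (a) this follows from Lemma~\ref{lm:bounds}. In case (b),
$\langle v\rangle$ is zero or consists of line bundles of degree at least
$\deg\cL-\ell(\beta_0)$, and $\nu_-\ge t_0$. So the HN slopes of $E$ have a uniform lower bound.
The same bounds show that, for a given $\beta$, the decompositions $\beta=\beta'+\beta''$ in the
next lemma lie in a uniform finite set, independent of $t$.

\begin{Lemma}\label{lm:flip}
Each of the sets $\cP^{t\pm}_\beta$ is a disjoint union of strata indexed by the decompositions
$\beta=\beta'+\beta''$ with $\beta''=0$ or $\nu(\beta'')=t$. Such a stratum maps to
$\cP^t_{\beta'}$, and its fiber over $(E',v')$ is
\begin{enumerate}
\item[(i)] for $\cP^{t+}_\beta$, the set $\cF_{\beta''}(G_{v'})$ for the heart $\cE_t$;
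\item[(ii)] for $\cP^{t-}_\beta$, the set $\cF_{(\beta'')^\vee}((E')^\vee[-1])$ for the heart
dual to $\cE_t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $(E,v)\in\cP^{t+}_\beta$, and let $F\subset E$ be the HN piece of slope $t$, possibly
zero. Then $E'=E/F$, with the image $v'$ of $v$, lies in $\cP^t_{\beta'}$.

Conversely, fix $(E',v')\in\cP^t_{\beta'}$. No non-zero morphism from $E'$ to a semistable object
of slope at most $t$ kills $v'$. By Lemmas~\ref{lm:Ext2} and~\ref{lm:ext}, $G_{v'}$ is a
$\beta''$-framing for $\cE_t$, and the framed extensions $(E,v)$ of $(E',v')$ by $F\in\cE_t$
correspond to elements $\xi\in\Hom(G_{v'},F)$. All of them satisfy $\nu_+\le t$. We have
$\nu_-\le t$ if and only if some non-zero semistable strict quotient $Q$ of $E$, of slope at most
$t$, kills $v$. In that case $F\to Q$ is non-zero, so $Q\in\cE_t$. The cokernel of $F\to Q$ is a
quotient of $E'$ killing $v'$, so it vanishes. Finally, a quotient map $F\to Q$ extends to a map
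$E\to Q$ killing $v$ exactly when it kills $\xi$. Hence $\nu_->t$ if and only if $\xi$ generates
$F$.

(ii) Let $(E,v)\in\cP^{t-}_\beta$, and let $F$ be the HN quotient of $E/\langle v\rangle$ of slope
$t$, possibly zero. Then $E'=\Ker(E\to F)$, with $v'=v$, lies in $\cP^t_{\beta'}$.

Conversely, fix $(E',v')$. For $F\in\cE_t$ we have $\Hom(F,E')=\Ext^2(F,E')=0$, so $(E')^\vee[-1]$
is a framing for the dual heart. Every extension $\xi\in\Ext^1(F,E')$ gives a pair with
$\nu_+\le t\le\nu_-$. We have $\nu_+=t$ if and only if $\xi$ splits over a non-zero subobject of $F$
in $\cE_t$. Hence $\nu_+<t$ if and only if the dual of $\xi$ generates $F^\vee$.
\end{proof}

\begin{Lemma}\label{lm:infty}
In case {\rm(b)}, $[\cP^\infty_\beta]$ is universal for all $\beta$. In case {\rm(a)},
$\cP^\infty_\beta$ is the set $\cF_\beta(G)$ for the heart $\cA^\alpha_\mu$.
\end{Lemma}
\begin{proof}
The second statement is the definition. In case (b), for $\beta\ne0$, the set is empty unless
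$i\in[a,b]$ and $E_a,\dots,E_b$ are line bundles. A pair is then determined by the divisors of $v$
and of the $\phi_j$. So the set is empty or a product of symmetric powers of $X$, with exponents
given by $\beta$ and $\cL$.
\end{proof}

\begin{Proposition}\label{pr:wall}
Let $\cF_{\beta_0}(G)$ be formed in the heart $\cE_{t_0}$. Then
$[\cP^\infty_{\beta_0}]-[\cF_{\beta_0}(G)]$ is universal.
\end{Proposition}
\begin{proof}
For a given $\beta$, the three sets $\cP^{t+}_\beta$, $\cP^t_\beta$, $\cP^{t-}_\beta$ coincide
outside a uniform finite set of critical values of $t$. Their definition shows that
$\cP^{t+}_\beta=\cP^{t'-}_\beta$ if $t<t'$ and no critical value lies strictly between $t$ and $t'$.
Likewise $\cP^{t+}_\beta=\cP^\infty_\beta$ if no critical value exceeds $t$.

The types of the framings in Lemma~\ref{lm:flip} depend only on $\beta'$ and on the class of $G$.
Suppose that $\rk\beta''<r$. Apply Proposition~\ref{pr:all} over the residue fields of
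$\cP^t_{\beta'}$, and then Lemma~\ref{lm:fibers}. We find that the class of the stratum is
$[\cP^t_{\beta'}]$ times a universal class. The stratum $\beta''=0$ is $\cP^t_\beta$.

We claim that $[\cP^t_\beta]$ is universal for $t>t_0$ and $\rk\beta<r$. By induction on $\rk\beta$,
the previous paragraph shows that the differences $[\cP^{t\pm}_\beta]-[\cP^t_\beta]$ are universal.
The class $[\cP^\infty_\beta]$ is universal by Lemma~\ref{lm:infty} and our assumption on ranks less
than $r$. Descending through the critical values proves the claim.

Now let $\beta=\beta_0$ and $t>t_0$. Then $\beta''\ne\beta_0$, so both $\beta'$ and $\beta''$ have
rank less than $r$ whenever $\beta''\ne0$. The same descent shows that
$[\cP^\infty_{\beta_0}]-[\cP^{t_0+}_{\beta_0}]$ is universal. Finally,
$\cP^{t_0+}_{\beta_0}=\cF_{\beta_0}(G)$, because an object of slope $t_0$ with $\nu_+\le t_0$ is
semistable.
\end{proof}

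\subsection{Proof of Theorem~\ref{th:good}}
Let $\beta$ have rank $r$. By Lemma~\ref{lm:infty} and Proposition~\ref{pr:wall}, $\beta$ is good for
the hearts of type (b). They also show that, in case (a), $(\cE_{\nu(\beta)},\beta)$ is good if and
only if $(\cA^\alpha_\mu,\beta)$ is good. Call an admissible $\alpha$ good if
$(\cA^\alpha_\mu,\beta)$ is good for $\mu=\mu_\alpha(\beta)$. It remains to show that every
admissible $\alpha$ is good.

The $\mu_\alpha$-slopes of chains of rank at most $r$ form a closed discrete set. So, for fixed
$\delta$ and for all $\eta>0$ below a uniform bound, comparing a subchain with $\beta$ by
$\mu_{\alpha+\eta\delta}$ is the same as comparing by $(\mu_\alpha,\nu)$ lexicographically. Thus the
objects of class $\beta$ and their subobjects are the same for $\alpha+\eta\delta$ as for
$\cE_{\nu(\beta)}$. Hence $\alpha+\eta\delta$ is good if and only if $\alpha$ is. Goodness is
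therefore locally constant on every segment. The admissible set is convex, so it is enough to find
one good $\alpha$.

Let $E\in\cA^\alpha_\mu$ have class $\beta$. The sheaf $\Ker\phi_j$, placed in position $j$, is a
subchain of $E$. The sheaf $\mathrm{Coker}\,\phi_j$, placed in position $j+1$, is a quotient.
Semistability gives
\begin{equation}\label{eq:kercoker}
 (\alpha_j-\mu)\rk\Ker\phi_j+(\mu-\alpha_{j+1})\rk\mathrm{Coker}\,\phi_j
 \le\deg E_{j+1}-\deg E_j.
\end{equation}
Let $r_i$ be the ranks of the components of $\beta$, and let $[a,b]$ be the smallest interval outside
which they vanish.

Suppose that $r_j\ne r_{j+1}$ for some $j$ with $a\le j<b$. Add a large number to
$\alpha_0,\dots,\alpha_j$. Then $\alpha$ stays admissible, and both $\alpha_j-\mu$ and
$\mu-\alpha_{j+1}$ become large. One of the two ranks in~\eqref{eq:kercoker} is positive. So there are
no semistable chains of class $\beta$ on any curve, and $\alpha$ is good.

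Suppose that $r_a=\dots=r_b$, and take all the gaps $\alpha_j-\alpha_{j+1}$ large. The two ranks
in~\eqref{eq:kercoker} are now equal for $a\le j<b$, so they vanish and $E\in\cG$. On $\cG$ the slopes
$\mu_\alpha$ and $\deg/\rk$ differ by a constant. Hence $E\in\cG_t$, where $t=\deg\beta/r$.

Conversely, let $E\in\cG_t$ have class $\beta$, and let $E'$ be a subchain not lying in $\cG$. Its
ranks $r'_a\le\dots\le r'_b$ are not all equal. By Lemma~\ref{lm:bounds},
\[
 \mu_\alpha(E)-\mu_\alpha(E')\ge-\ell(\beta)+
 \frac{\sum_{a\le i<j\le b}(\alpha_i-\alpha_j)(r'_j-r'_i)}{(b-a+1)\rk E'}>0.
\]
So $\cA^\alpha_\mu$ and $\cG_t$ have the same objects of class $\beta$, with the same subobjects. As
$(\cG_t,\beta)$ is good, so is $\alpha$.\qed

\subsection{Moduli spaces of stable chains}

\begin{Corollary}\label{cor:chains}
Let $\alpha$ be admissible and let $\beta$ be primitive. Assume that $\mu_\alpha$-semistable chains of
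class $\beta$ are stable for all marked curves over all fields. Then the class of their moduli space
$M^\alpha_\beta$ is universal in $\Motv(\kk)$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{lm:span} there are sums $G_1$, $G_2$ of standard framings with
$\langle G_1,\beta\rangle=m+1$ and $\langle G_2,\beta\rangle=m$ for some $m$. The line bundle
$\det V_{G_1}\otimes(\det V_{G_2})^{-1}$ has weight one, so the moduli stack is a trivial $\Gm$-gerbe
over $M^\alpha_\beta$. Every non-zero vector generates a stable chain. Hence $\cF_\beta(G_1)$ and
$\cF_\beta(G_2)$ are projectivizations of vector bundles of ranks $m+1$ and $m$ on $M^\alpha_\beta$,
and
\[
 [M^\alpha_\beta]=[\cF_\beta(G_1)]-\bL[\cF_\beta(G_2)].
\]
Now use Theorem~\ref{th:good} and Proposition~\ref{pr:all}.
\end{proof}

For $n=0$, the corollary lifts the point counts of fine moduli spaces of parabolic bundles to
$\Motv(\kk)$.

\section{Motivic classes of generic moduli spaces}\label{sect:spaces}

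Our goal in this section is to prove Theorem~\ref{th:space}. The field is arbitrary.

\subsection{The Hodge family}
By the residue theorem, the class $\gamma'$ of a $\nabla$-invariant subbundle satisfies
$\deg_{\epsilon,\zeta}\gamma'=0$. Since $\gamma$ is generic and the possible slopes form a closed
discrete set, a small change of $\sigma$ does not change $\cM_\gamma$. Since $\gamma$ is primitive, we
can make such a change so that
\begin{equation}\label{eq:generic}
 \text{no $\gamma'$ with $\gamma',\gamma-\gamma'\in\Gamma_+\setminus0$ has the same slope as
 $\gamma$.}
\end{equation}
We can also make the relevant weights at each point rational, distinct, and within distance less than
one from each other. Inserting repetitions in the flags changes neither $\chi(\gamma)$ nor $A_\gamma$,
since $\Omega$ is symmetric in $w_{x,\bullet}$. So we may assume that $\gamma\in\Gamma_N$ and that
$\deg_{1,\sigma}$ is the degree on $\fX$.

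Let $\widetilde\cM$ be the stack of triples $(s,E,\nabla)$, where $s\in\A^1$ and $(E,\nabla)$ is a
semistable $s\epsilon$-connection of class $\gamma$ with eigenvalues $s\zeta$. By~\eqref{eq:generic},
all these objects are stable.

\begin{Lemma}\label{lm:smooth}
The stack $\widetilde\cM$ is a trivial $\Gm$-gerbe over a separated algebraic space $\widetilde M$ of
finite type, which is smooth over $\A^1$.
\end{Lemma}
\begin{proof}
The arguments are standard (cf.~\cite{In}). For a saturated $E'\subset E$, the operator $\nabla$ induces
a morphism $E'\to(E/E')\otimes\omega$ on $\fX$. This morphism is non-zero for each proper step of the HN
filtration of $E$. So consecutive HN slopes differ by at most $\deg\omega$, and the stack is of finite
type. Stable objects have only scalar endomorphisms, so we get a gerbe. It is trivial because, by
Lemma~\ref{lm:span}, some product of determinants of cohomology has weight one.

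Given two families over a discrete valuation ring, an isomorphism of the generic fibers can be rescaled to
a morphism that is non-zero on the special fiber. By stability this morphism is an isomorphism. Thus
$\widetilde M$ is separated.

Deformations over $\A^1$ are controlled by the complex
$C=[\mathcal End\,E\to\mathcal End\,E\otimes\omega]$ with differential $[\nabla,-]$. It is self-dual under
Serre duality, and $\mathbb H^0(C)$ consists of scalars. So the trace $\mathbb H^2(C)\to H^1(X,\Omega_X)$
is an isomorphism, in any characteristic. It takes an obstruction to the obstruction for the determinant.
The latter vanishes: the obstruction to an $s\epsilon$-connection with the prescribed residues on a family
of line bundles of degree $d$ is $s\deg_{\epsilon,\zeta}\gamma=0$.
\end{proof}

The group $\Gm$ acts on $\widetilde M$ by scaling $s$ and $\nabla$.

\begin{Lemma}\label{lm:limit}
For every field $K\supset\kk$, the orbit map of a $K$-point of $\widetilde M$ extends to $\A^1_K$.
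\end{Lemma}
\begin{proof}
We use Simpson's modification~\cite{Si}, with a maximum principle to ensure termination (cf.~\cite{CW}).
Let $\mu$ be the slope of $E$. Consider the finite decreasing filtrations $F^\bullet$ of $E$ by saturated
subbundles such that $\nabla F^p\subset F^{p-1}\otimes\Omega_X(D)$. Put
\[
 W(F^\bullet)=\sum_{p\in\Z}(\deg F^p-\mu\rk F^p)\in\tfrac1{Nr}\Z.
\]
If $F^p=F^{p-1}$, then $F^p$ is invariant and its term is at most zero. There are at most $r$ other terms,
and they are bounded above. So $W$ attains a maximum.

For a maximizing filtration, $\mathrm{gr}\,E$ with the induced Higgs field is semistable. Otherwise its
maximal destabilizing subobject is a graded subbundle $H=\bigoplus H^p$, by uniqueness. Replace $F^{p+1}$ by
the preimage of $H^p$ in $F^p$, for all $p$. We get a filtration of the same kind, and $W$ increases by
$\deg H-\mu\rk H>0$, a contradiction. The Rees construction for a maximizing filtration gives the required
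extension.
\end{proof}

\subsection{The fixed locus}
Let $\widetilde M^0$ be the fixed locus. It lies over $s=0$, so it does not depend on $\epsilon$ and $\zeta$.

\begin{Lemma}\label{lm:fixed}
The class $[\widetilde M^0]$ is universal in $\Motv(\kk)$.
\end{Lemma}
\begin{proof}
A $K$-point of $\widetilde M^0$ is represented by a Higgs bundle $(E,\theta)$ over $K$. The pairs $(c,h)$ with
$c\in\Gm$, $h\in\mathrm{Aut}\,E$ and $h\theta h^{-1}=c\theta$ form an extension of $\Gm$ by $\Gm$, which
splits. So there is a grading $E=\bigoplus H_i$ with $\theta H_i\subset H_{i+1}\otimes\omega$, unique up to a
shift. By stability its support is an interval, and we let it start at zero.

Take $n=r-1$, $E_i=H_i\otimes\omega^i$ and $\alpha^0_i=-i\deg\omega$. Semistability of a graded Higgs bundle can
be tested on graded subobjects. Hence the $K$-points of $\widetilde M^0$ correspond bijectively to the
$\mu_{\alpha^0}$-semistable chains such that $E_0\ne0$ and $\bigoplus E_i\otimes\omega^{-i}$ has class $\gamma$.

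The classes $\beta$ of these chains lie in a uniform finite set by Lemma~\ref{lm:bounds}. They are primitive
because $\gamma$ is. By~\eqref{eq:generic}, we can replace $\alpha^0$ by a nearby admissible $\alpha$ without
changing the semistable chains, and all of them are stable. So $[\widetilde M^0]=\sum_\beta[M^\alpha_\beta]$,
and Corollary~\ref{cor:chains} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:space}}
We use the Bia\l ynicki-Birula theorem for smooth separated algebraic spaces of finite
type~\cite[Section~1.4]{Dr}. It says that the attractor $\widetilde M^+$ is of finite type, that
$\widetilde M^+\to\widetilde M$ is a monomorphism, and that the limit map $\widetilde M^+\to\widetilde M^0$ is
affine and smooth. The tangent space of its fiber at a fixed point $y$ is the part of $T_y\widetilde M$ of
positive weight. By Lemma~\ref{lm:limit}, $\widetilde M^+\to\widetilde M$ is bijective on $K$-points for all $K$.

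Let $y\in\widetilde M^0(K)$. The space $T_y\widetilde M$ is an extension of the tangent line of $\A^1$, which has
weight one, by $\mathbb H^1(C)$. We have
$\dim\mathbb H^1(C)=2-2\langle\gamma,\gamma\rangle=2\chi(\gamma)+2$. Serre duality pairs the weights $j$ and
$1-j$ of $\mathbb H^1(C)$. So the part of $\mathbb H^1(C)$ of positive weight has dimension $\chi(\gamma)+1$.

The coordinate ring of the fiber of $\widetilde M^+$ over $y$ is smooth and nonnegatively graded, with $K$ in
degree zero. It is therefore a polynomial ring on any homogeneous lift of a basis of the cotangent space at $y$.
We can take $s$ as one of the generators. So the locus $s=1$ in this fiber is $\A_K^{\chi(\gamma)+1}$, and so is
the locus $s=0$. By Lemma~\ref{lm:fibers},
\[
 [M_\gamma]=\bL^{\chi(\gamma)+1}[\widetilde M^0],
\]
and the fiber of $\widetilde M$ over $s=0$ has the same class. If $\chi(\gamma)+1<0$, all these spaces are empty.

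The fiber over $s=0$ is the moduli space of Higgs bundles with eigenvalues zero, which is defined for all marked
curves over all fields. By Theorem~\ref{th:Mellit}(ii), the element of $R$ provided by Lemma~\ref{lm:fixed} is
$A_\gamma$. This proves the theorem.

Finally, any $r_{\bullet,\bullet}$ occurs in a primitive class (take $d=1$), and this class is generic for
suitable weights. Thus $A_\gamma\in R$ for all $\gamma$.\qed

\section{Dependence on the degree}\label{sect:degree}

In this section we prove Theorem~\ref{th:degree}.

\subsection{Reduction to the Hilbert square of the Jacobian}
For $c\in\Mot(\kk)$ let $S^2c$ be the coefficient of $\Exp(cT)$ at $T^2$. Put $y=[J]/(\bL-1)$. The series inside
the logarithm in~\eqref{eq:B} is $1+yT+y_2T^2+\cdots$, with $y_2\in\ev_X(R')$. If $\gamma\in\Delta_\tau$, its only
non-trivial decomposition in $\Delta_\tau$ is $\gamma_0+\gamma_0$. So~\eqref{eq:B} and Theorem~\ref{th:stack} give
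\[
 B_\gamma=\bL y_2-\bL S^2y,\qquad
 \bL^{-\chi(\gamma)}[\cM_\gamma]=\bL y_2+(\bL^2-\bL)S^2y.
\]
Applying $S^2$ to $\bL y=[J]+y$, we get $(\bL^2-1)S^2y=[J^{(2)}]+[J]y$. The Hilbert square satisfies
$[J^{[2]}]=[J^{(2)}]+([\mathbb P^{g-1}]-1)[J]$. So the theorem follows from the next proposition, in which $F^1$ is
the subgroup generated by stacks of negative dimension.

\begin{Proposition}\label{pr:hilb}
If $g\ge2$, then $[J^{[2]}]\notin\ev_X(R')+F^1$ in $\Mot(\kk)$.
\end{Proposition}

A relation contradicting this would be defined over a finitely generated field. We may therefore assume that
$\kk=\C$.

\subsection{An additive invariant}
Let $H=H^1(J,\Z)$, with a basis $e_1,\dots,e_{2g}$, and let $\mathrm{Hg}\subset\mathrm{GL}(H_\Q)$ be the Hodge
group. It has positive dimension. Its closure in $\mathrm{GL}_{2g}$ over $\Z_2$ is flat, so the special fiber of the
closure has infinitely many points over $\overline{\mathbb F}_2$. The representation $\wedge^2$ has finite kernel,
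since $2g\ge4$. So for one of these points the matrix of $\wedge^2$ has an entry outside $\mathbb F_2$. By flatness,
this point lifts to the ring of integers $O$ of a finite extension of $\Q_2$. We obtain an element
$h\in\mathrm{Hg}(O[\frac12])$ preserving $H\otimes O$, and a matrix entry $c$ of $\wedge^2h$, such that
\begin{equation}\label{eq:c}
 c^2-c\notin2O.
\end{equation}

Let $W$ be a lattice with a polarizable Hodge structure. Let $W'$ be its intersection with the largest rational
Hodge substructure that lies in the Tannakian category generated by $H_\Q$. The group $\mathrm{Hg}$ acts
functorially on $W'_\Q$. Put
\[
 \iota(W)=\mathrm{length}_O\bigl((W'_O+hW'_O)/W'_O\bigr).
\]
This number is additive in direct sums and invariant under Tate twists. For a smooth projective variety $Y$ put
$\iota(Y)=\sum_i\iota(H^i(Y,\Z)/\text{torsion})\,t^i$.

By Bittner's theorem~\cite{Bi}, the group $\Motv(\C)$ is presented by smooth projective varieties and the blow-up
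relations. The blow-up formula for integral cohomology shows that $\iota$ extends to an additive map
$\Motv(\C)\to\Z[t]$, which takes multiplication by $\bL$ to multiplication by $t^2$. So it extends further to
$\Mot(\C)\to\Q(t)$. A variety of dimension $m$ is sent to a polynomial of degree at most $2m$. Hence the elements of
$F^1$ are sent to rational functions vanishing at infinity.

By Macdonald~\cite{Mac}, the cohomology of $X^{(n)}$ is torsion free, and
$H^i(X^{(n)},\Z)=\bigoplus_{j\ge0}\wedge^{i-2j}H(-j)$ for $i\le n$. The other cohomology groups are dual to these. So
$h$ preserves $H^*(X^{(n)},O)$. By the K\"unneth formula, $\iota$ vanishes on products of symmetric powers of $X$, and
hence on $\ev_X(R')$.

\subsection{Proof of Proposition~\ref{pr:hilb}}
If the proposition were false, the polynomial $\iota(J^{[2]})$ would vanish at infinity, so it would be zero. Then $h$
would preserve $(H^4(J^{[2]},\Z)/\text{torsion})\otimes O$. We show that it does not.

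The rational cohomology of $J^{[2]}$ is the invariant part of the cohomology of the blow-up of $J\times J$ along the
diagonal. Let $e$ be the class of the exceptional divisor. For $x\in H^2(J)$ let $x_1$ and $x_2$ be its two pullbacks,
and put
\[
 \Theta(x)=x_1x_2-x_1e\in H^4(J^{[2]}).
\]
This makes sense over any field of coefficients of characteristic zero, and $h\Theta(x)=\Theta(hx)$.

The invariant complex structures on the real torus $J$ that induce its orientation form a connected space. The
Hilbert squares form a smooth proper family over this space. So we may change the complex structure when constructing
integral classes. Since $g\ge2$, for any $i<j$ we can choose it so that $J=C\times J'$. Here $C$ is an elliptic curve,
namely the coordinate subtorus with $\int_Ce_i\wedge e_j=1$, and $J'$ is the complementary coordinate subtorus. We draw
two conclusions.

First, $x=e_i\wedge e_j$ is the class of $J'$, and $x_1x_2-x_1e$ is the class of the strict transform of $J'\times J'$.
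So $\Theta(e_i\wedge e_j)$ is the class of $(J')^{[2]}$, and it is integral.

Second, $C^{(2)}\subset J^{[2]}$ is an integral cycle. Its preimage in the blow-up is $C\times C$, on which $e$
restricts to the diagonal. So for every $x\in H^2(J)$
\[
 \int_{C^{(2)}}\Theta(x)=\frac12\Bigl(\bigl(\textstyle\int_Cx\bigr)^2-\int_Cx\Bigr).
\]

Choose a basis element $x$ and a coordinate subtorus $C$ such that $\int_Chx$ is the matrix entry $c$. Then $\Theta(x)$
is integral, while $\int_{C^{(2)}}h\Theta(x)=(c^2-c)/2$ is not in $O$ by~\eqref{eq:c}. This completes the proof of
Proposition~\ref{pr:hilb} and of Theorem~\ref{th:degree}.\qed

\begin{thebibliography}{99}
\bibitem{AO} D.~Alfaya, A.~Oliveira, Lie algebroid connections, twisted Higgs bundles and motives of moduli spaces,
arXiv:2102.12246.
\bibitem{Bi} F.~Bittner, The universal Euler characteristic for varieties of characteristic zero,
\emph{Compos. Math.} \textbf{140} (2004).
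\bibitem{BV} N.~Borne, A.~Vistoli, Parabolic sheaves on logarithmic schemes, \emph{Adv. Math.} \textbf{231} (2012).
\bibitem{CW} B.~Collier, R.~Wentworth, Conformal limits and the Bia\l ynicki-Birula stratification of the space of
$\lambda$-connections, \emph{Adv. Math.} \textbf{350} (2019).
\bibitem{Dr} V.~Drinfeld, On algebraic spaces with an action of $\Gm$, arXiv:1308.2604.
\bibitem{Ek} T.~Ekedahl, The Grothendieck group of algebraic stacks, arXiv:0903.3143.
\bibitem{ER} J.~Engel, M.~Reineke, Smooth models of quiver moduli, \emph{Math. Z.} \textbf{262} (2009).
\bibitem{FSS1} R.~Fedorov, A.~Soibelman, Y.~Soibelman, Motivic classes of moduli of Higgs bundles and moduli of bundles
with connections, arXiv:1705.04890.
\bibitem{FSS2} R.~Fedorov, A.~Soibelman, Y.~Soibelman, Motivic Donaldson--Thomas invariants of parabolic Higgs bundles
and parabolic connections on a curve, \emph{SIGMA} \textbf{16} (2020), 070, arXiv:1910.12348.
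\bibitem{FSS3} R.~Fedorov, A.~Soibelman, Y.~Soibelman, Motivic classes of irregular Higgs bundles and irregular
connections on a curve, arXiv:2404.14549.
\bibitem{Ga} P.~Gabriel, Indecomposable representations II, \emph{Symposia Mathematica} XI, Academic Press, 1973.
\bibitem{GH} O.~Garc\'ia-Prada, J.~Heinloth, The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a
curve (for degree coprime to $n$), \emph{Duke Math. J.} \textbf{162} (2013).
\bibitem{GHS} O.~Garc\'ia-Prada, J.~Heinloth, A.~Schmitt, On the motives of moduli of chains and Higgs bundles,
\emph{J. Eur. Math. Soc.} \textbf{16} (2014), arXiv:1104.5558.
\bibitem{HLV} T.~Hausel, E.~Letellier, F.~Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver
varieties, \emph{Duke Math. J.} \textbf{160} (2011).
\bibitem{HPL} V.~Hoskins, S.~Pepin Lehalleur, On the Voevodsky motive of the moduli space of Higgs bundles on a curve,
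arXiv:1910.04440.
\bibitem{In} M.~Inaba, Moduli of parabolic connections on a curve and the Riemann--Hilbert correspondence,
\emph{J. Algebraic Geom.} \textbf{22} (2013).
\bibitem{Ka} M.~Kapranov, The elliptic curve in the $S$-duality theory and Eisenstein series for Kac--Moody groups,
arXiv:math/0001005.
\bibitem{LL} M.~Larsen, V.~Lunts, Irrationality of motivic zeta functions, \emph{Duke Math. J.} \textbf{169} (2020).
\bibitem{Li} R.~Li, Motivic classes of stacks in finite characteristic and applications to stacks of Higgs bundles,
arXiv:2509.09861.
\bibitem{Mac} I.~G.~Macdonald, Symmetric products of an algebraic curve, \emph{Topology} \textbf{1} (1962).
\bibitem{Mar} D.~Marker, \emph{Model theory: an introduction}, Grad. Texts in Math. 217, Springer, 2002.
\bibitem{MeInt} A.~Mellit, Integrality of Hausel--Letellier--Villegas kernels, \emph{Duke Math. J.} \textbf{167} (2018).
\bibitem{Me} A.~Mellit, Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers,
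\emph{Ann. of Math.} \textbf{192} (2020), arXiv:1710.04513.
\bibitem{Mo} S.~Mozgovoy, Solutions of the motivic ADHM recursion formula, \emph{Int. Math. Res. Not.} (2012).
\bibitem{MR} S.~Mozgovoy, M.~Reineke, Moduli spaces of stable pairs and non-abelian zeta functions of curves via
wall-crossing, \emph{J. \'Ec. polytech. Math.} \textbf{1} (2014).
\bibitem{Sch} O.~Schiffmann, Indecomposable vector bundles and stable Higgs bundles over smooth projective curves,
\emph{Ann. of Math.} \textbf{183} (2016), arXiv:1406.3839.
\bibitem{Si} C.~Simpson, Iterated destabilizing modifications for vector bundles with connection,
\emph{Contemp. Math.} \textbf{522} (2010).
\bibitem{Th} M.~Thaddeus, Stable pairs, linear systems and the Verlinde formula, \emph{Invent. Math.} \textbf{117} (1994).
\end{thebibliography}
\end{document}
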